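\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{RHP}[theorem]{RHP}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sd}{\operatorname{sd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An energy estimate for the soliton gas condensate\\
of the focusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
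\maketitle

\begin{abstract}
Gkogkou, Mazzuca and McLaughlin showed that $N$ solitons of the focusing
nonlinear Schr\"odinger equation, with eigenvalues filling a horizontal segment
and norming constants of order one, form an elliptic wave up to an error
$O(1/\ln N)$. We give a short proof, with the same error, based on one $L^2$
estimate. It uses no lenses, local parametrices, small-norm theory or theta
functions. It also covers densities that vanish at the ends of the segment.
The computation corrects the modulus and the phase in the stated formula for
the wave.
\end{abstract}

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad (x,t)\in\R^2,
\end{equation}
is solved by the inverse scattering transform \cite{ZS}. Its $N$-soliton
solutions are labelled by eigenvalues $\lambda_1,\dots,\lambda_N$ in the upper
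half-plane $\C_+$ and by nonzero norming constants $c_1,\dots,c_N$. For large
$N$ they model the soliton gases introduced by Zakharov \cite{Z}.

Gkogkou, Mazzuca and McLaughlin \cite{GMM} let the eigenvalues fill a
horizontal segment while the norming constants stay of order one. Their main
theorem describes the resulting \emph{condensate} by an elliptic wave. Their
proof applies the Deift--Zhou method \cite{DZ} to a Riemann--Hilbert problem
(RHP). It passes through a chain of transformations, an opening of lenses, a
model problem solved by theta functions, four Bessel parametrices and a
small-norm problem.

Here we compare the exact solution with the model directly, in three steps.
\begin{enumerate}
\item Both satisfy the same linear equations in weak form. These equations
obey an energy estimate that is uniform in $N$.
\item A truncated Fourier series approximates the model within
$O((\ln N)^{-1/2})$. By the energy estimate, so does the exact solution.
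\item The error in $\psi$ is quadratic in this distance, up to an explicit
oscillatory integral. Hence it is $O(1/\ln N)$.
\end{enumerate}
Apart from textbook analysis, we use only the Fourier series of the Jacobi
function $\sd$.

Section~\ref{sec:setup} reviews earlier work and states the results.
Section~\ref{sec:weak} proves the energy estimate, Section~\ref{sec:model}
constructs the model, and Section~\ref{sec:error} bounds its distance from the
exact solution. The main theorem is proved in Section~\ref{sec:solution}. The
appendix treats solvability, the $N$-soliton solutions, and two examples.

\section{$N$-soliton solutions and the soliton gas condensate}\label{sec:setup}

\subsection{Soliton gases and earlier methods}

The Riemann--Hilbert analysis of soliton gases was developed in \cite{GGJM}
for the KdV equation and in \cite{GGJMM} for the mKdV equation, with norming
constants of size $1/N$. For the NLS equation in that scaling, see
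\cite{BGO,YGW}. Norming constants of order one are treated in \cite{GMM} and,
for the Toda lattice with random data, in \cite{MP}. All of these works obtain
their elliptic asymptotics by nonlinear steepest descent.

The closest work in method is that of Piorkowski \cite{P}, who showed that an
a priori $L^p$ bound can replace local parametrices. His argument keeps the
lenses. At a hard edge it turns an $L^2$ bound into an error $n^{-1/2}$ in the
large parameter $n$, whereas we need $n^{-1}$, with $n\asymp\ln N$.

Our ingredients have the following sources. The circular arc, the function $y$
and the model problem are, up to normalization, those of \cite{GMM}; we prove
what we need about them. Comparing in $L^2$ with the sum of two boundary values
of a model, by means of a trial function of Faber type, is the method of
Szeg\H{o} \cite[Ch.~XII]{Sz} and Widom \cite{Wi} for orthogonal polynomials.
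Our weight is complex, so we replace their extremal property by the
C\'ea--Babu\v{s}ka argument for Galerkin methods \cite{Cea,Ba}, with an
explicit test function as in \cite{BCZ}. The doubling of the rate is in the
spirit of Aubin--Nitsche duality \cite{Ni}. The bilinear form on the arc is a
Hankel form; see \cite{GR} for Hankel operators in soliton theory and \cite{Y}
for their singular vectors when the measure is complex. The series
\eqref{eq:T} is a form of Kronecker's function \cite{We}.

\subsection{Condensate scaling}

Fix $a,b>0$ and put $A=a+ib$. Let $\eta_1$ be the segment from $A$ to
$-\bar A$, and let $\eta\subset\C_+$ be the arc of the circle $|z|=|A|$ from
$A$ to $-\bar A$. Let $\Omega$ be the open region between them. Subscripts $+$
and $-$ denote boundary values from the left and from the right, so the $+$
side of $\eta$ faces the origin.

\begin{assumption}\label{ass}
The functions $\rho$ and $h$ are analytic near the closure of $\Omega$, and:
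\begin{enumerate}
\item $\rho>0$ in the interior of $\eta_1$, $\int_{-a}^a\rho(s+ib)\,ds=1$, and
$h\ne0$ on $\eta_1$;
\item $\lambda_j\in\eta_1$ is defined by
$\int_{-a}^{\Re\lambda_j}\rho(s+ib)\,ds=\frac{2j-1}{2N}$, and
$c_j=h(\lambda_j)$;
\item $h\rho\neq0$ in the interior of the arc $\eta$.
\end{enumerate}
We write $m_1,m_2\ge0$ for the orders of vanishing of $\rho$ at $A$ and
$-\bar A$.
\end{assumption}

Items 1 and 2 are the hypotheses listed in \cite{GMM}. Item 3 is not listed
there, but the proof in \cite{GMM} uses more. It continues $\log(h\rho)$
through $\Omega$ and divides by $h\rho$ on the closed arc, so it needs
$h\rho\neq0$ on the whole closure of $\Omega$. We allow zeros in $\Omega$ and
at the two endpoints. We make no claim when item 3 fails.

\subsection{Riemann--Hilbert problem for the soliton gas}

Write $f^*(z)=\overline{f(\bar z)}$, and let $[f]$ be the coefficient of
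$z^{-1}$ in the Laurent series of $f$ at $\infty$. Put
\begin{equation}
\theta(z)=zx+z^2t,\qquad w=2\pi h\rho\,e^{2i\theta},\qquad W=iNw,\qquad
r(z)=\frac1{2\pi i}\int_{\eta_1}\frac{W(s)}{s-z}\,ds .
\end{equation}
Let $\Gamma_1\subset\C_+$ be a smooth simple loop around $\eta_1$ and let
$\Gamma_2$ be its mirror image in $\R$. Both are oriented clockwise.

\begin{RHP}\label{rhp:gas}
Find a $2\times2$ matrix $\tilde A$, analytic off $\Gamma_1\cup\Gamma_2$ and
with continuous boundary values, such that $\tilde A(\infty)=I$ and
\[
\tilde A_+=\tilde A_-\begin{pmatrix}1&0\\ r&1\end{pmatrix}\ \text{ on }\Gamma_1,
\qquad
\tilde A_+=\tilde A_-\begin{pmatrix}1&-r^*\\0&1\end{pmatrix}\ \text{ on }\Gamma_2 .
\]
\end{RHP}

This is the soliton gas problem of \cite{GMM}. It has a unique solution
(Appendix~\ref{app:exist}), and the condensate is
$\psi_{SG}(x,t;N)=2i[\tilde A_{12}]$. The $N$-soliton solution $\psi_N$ is
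obtained in the same way, with $r$ replaced by
$r_N(z)=\sum_jc_je^{2i\theta(\lambda_j)}/(z-\lambda_j)$.

\subsection{Statement of the results}

Let $k=b/|A|=\sin(\arg A)$ and $k'=a/|A|=\cos(\arg A)$. Let $K=K(k)$ and
$K'=K(k')$ be the complete elliptic integrals of the first kind. Let
\[
R(z)=\big((z^2-A^2)(z^2-\bar A^2)\big)^{1/2}
\]
be the branch with cuts $\eta\cup\bar\eta$ that is positive on $\R$. With any
continuous branch of the logarithm on the open arc, set
\begin{equation}\label{eq:L}
L_j=\Re\int_\eta\frac{s^j\log\big(2\pi h(s)\rho(s)\big)}{R_+(s)}\,ds,
\qquad j=0,1 .
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $\mathfrak K\subset\R^2$ be compact. As
$N\to\infty$, uniformly for $(x,t)\in\mathfrak K$,
\[
\psi_{SG}(x,t;N)=\psi_0(x,t;N)+O\Big(\frac1{\ln N}\Big),
\]
where
\begin{equation}\label{eq:psi0}
\psi_0=-2i\,\frac{ab}{|A|}\,
\sd\Big(-2|A|x+\frac{2K'}{\pi}\ln N-\frac{2|A|}{\pi}L_0;\ k\Big)\,
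\exp\Big(-it(A^2+\bar A^2)-\frac{2i}{\pi}L_1\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:N}
Let $m=\max(m_1,m_2)$. Then $\psi_N-\psi_{SG}=O(N^{-1/(m+1)})$ uniformly on
$\mathfrak K$. In particular, Theorem~\ref{thm:main} also holds for $\psi_N$.
\end{corollary}

\begin{remark}[Comparison with the statement in \cite{GMM}]
If $h\rho$ has no zeros in $\Omega$, Cauchy's theorem moves the integrals
\eqref{eq:L} to the segment $\eta_1$, where they are taken in \cite{GMM}. The
prefactor, the argument of $\sd$ and the error term are then exactly those of
the main theorem in Section~2 of the arXiv version of \cite{GMM}.

Two things differ. The formula there has modulus $k'$ in place of $k$, and
phase $t(A^2+\bar A^2)+(K'/K)\ln N+L_1$. Theorem~\ref{thm:main} shows that
both must be changed. There are also independent checks. The modulus $k$ gives
the wave the expected height $2\Im A$, while $k'$ would give $2\Re A$. Both
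terms of our phase already occur in the factor $e^{-2y_\infty}$ of
\cite[Section~7]{GMM}. A symmetry rules out the term $\ln N$ in the phase; see
Appendix~\ref{app:ex}. We also show there that the segment cannot in general
replace the arc if $h$ has a zero in $\Omega$.
\end{remark}

From now on $N$ is large. The constants $C,c>0$, and those implied by $O$ and
$\asymp$ in estimates for large $N$, are independent of $N$ and of
$(x,t)\in\mathfrak K$.

\section{Weak formulation and energy estimate}\label{sec:weak}

Let $\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, let
$e_1,e_2$ be the standard basis of $\C^2$, and write
$f\cdot g=f_1g_1+f_2g_2$. The symbol $\oint$ denotes counterclockwise
integration over a fixed loop in $\C_+$ that surrounds $\Gamma_1$ and $\eta$.
If $f$ is analytic on and outside this loop and its mirror image, with at most
a pole at $\infty$, then
\begin{equation}\label{eq:res}
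2\pi i\,[f]=\oint f\,dz-\overline{\oint f^*\,dz}.
\end{equation}

Let $q$ and $p$ be the first and second columns of $\tilde A$. Uniqueness gives
$\tilde A=\sigma\tilde A^*\sigma^{-1}$, that is, $q=\sigma p^*$. The column $p$
is analytic outside $\Gamma_2$, and $p(\infty)=e_2$. The jump on $\Gamma_1$
says that $q-rp$ continues analytically to the inside of $\Gamma_1$. Hence, for
every scalar function $\phi$ analytic in $\C_+$,
\begin{equation}\label{eq:weak}
\oint q\phi\,dz=\oint rp\phi\,dz=-\int_{\eta_1}Wp\phi\,dz=-\int_\eta Wp\phi\,dz .
\end{equation}

For $\C^2$-valued functions on $\eta\cup\R$, define
\begin{gather*}
\|f\|_\eta^2=\int_\eta|W||f|^2|dz|,\qquad
\|f\|_\R^2=\int_\R|f|^2dz,\qquad \|f\|^2=\|f\|_\eta^2+\|f\|_\R^2,\\
\cB(f,\phi)=\int_\eta W f\cdot\phi\,dz+\int_\R\sigma\bar f\cdot\phi\,dz .
\end{gather*}
Then $|\cB(f,\phi)|\le\|f\|\|\phi\|$. Let $V$ be the space of $\C^2$-valued
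functions that are analytic near $\C_+\cup\R\cup\{\infty\}$ and vanish at
$\infty$.

\begin{lemma}[Energy estimate]\label{lem:energy}
For every $f\in V$ there is $\phi\in V$ with $\|\phi\|\le C\|f\|$ and
$\Re\cB(f,\phi)\ge\frac12\|f\|^2$.
\end{lemma}

\begin{proof}
Since $f\cdot\sigma f=0$, we have $\cB(f,\sigma f)=\|f\|_\R^2$.

Inversion in the circle $|z|=|A|$ preserves $\C_+$ and fixes $\eta$ pointwise.
Therefore
\[
f^\#(z)=\frac{|A|}{z}\,\overline{f(|A|^2/\bar z)}
\]
belongs to $V$, satisfies $\|f^\#\|_\eta=\|f\|_\eta$ and
$\|f^\#\|_\R=\|f\|_\R$, and has $f\cdot f^\#\,dz=i|f|^2|dz|$ on $\eta$.

The function $|W|/(iW)$ does not depend on $N$ and extends continuously to the
closed arc. The map $z\mapsto(z-i|A|)/(z+i|A|)$ sends $\eta$ to a segment. By
Weierstrass' theorem, some polynomial $\chi$ in this variable satisfies
$\sup_\eta\big|\chi-|W|/(iW)\big|<\frac12$. Thus $\Re(iW\chi)\ge\frac12|W|$ on
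$\eta$. The same $\chi$ works for nearby $(x,t)$, so finitely many choices
cover $\mathfrak K$. Let $C_0$ bound all of them on $\eta\cup\R$. Then
\[
\Re\cB(f,\chi f^\#)\ge\tfrac12\|f\|_\eta^2-C_0\|f\|_\R^2,
\]
and we take $\phi=\chi f^\#+(C_0+\frac12)\sigma f$.
\end{proof}

\section{Global parametrix}\label{sec:model}

Our model for the column $p$ solves the following problem.

\begin{RHP}\label{rhp:model}
Find a $\C^2$-valued function $P$ such that, with $Q=\sigma P^*$:
\begin{enumerate}
\item $P$ is analytic off $\eta\cup\bar\eta$, and $P(\infty)=e_2$;
\item $Q_+=WP_-$ and $Q_-=-WP_+$ in the interior of $\eta$;
\item $Q_j$ and $Q_jP_j$, $j=1,2$, grow at most like $|z-z_0|^{-1/2}$ at each
endpoint $z_0$ of $\eta$.
\end{enumerate}
\end{RHP}

\subsection{The $u(z)$ function}

Put
\[
\kappa=\frac{\pi|A|}{K'},\qquad H=\frac{\pi K}{2K'},\qquad
u(z)=\kappa\int_z^A\frac{ds}{R(s)} .
\]
The substitutions $s=|A|\tan\frac\varphi2$ and $s=i|A|\tan\frac\varphi2$ give
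$\int_0^{|A|}ds/R=K'/(2|A|)$ and $\int_0^{i|A|}ds/R=iK/(2|A|)$. So $u$ is the
Schwarz--Christoffel map of the disc $|z|<|A|$ onto the rectangle
$0<\Re u<\pi$, $0<\Im u<2H$. By reflection, its inverse $Z(u)$ is an even
elliptic function with periods $2\pi$ and $4iH$. It identifies the strip
$\cS=\{0<\Im u<2H\}$, modulo $2\pi$, with the Riemann sphere cut along
$\eta\cup\bar\eta$. We regard functions of $z$ as functions of $u$, using the
following dictionary.
\begin{itemize}
\item For $0<u<\pi$, the points $\pm u$ correspond to the $\pm$ sides of
$\eta$. Also $Z(0)=A$ and $Z(\pi)=-\bar A$.
\item The line $\Im u=H$ corresponds to $\R\cup\{\infty\}$, and
$f^*(u)=\overline{f(\bar u+2iH)}$.
\item The point $u_\infty=-\frac\pi2+iH$ corresponds to $\infty$, and
$u-u_\infty\sim\kappa/z$ there.
\item $R=-\kappa Z'$ is odd in $u$, with simple zeros at $\pi\Z$ and no zeros
in $\cS$.
\end{itemize}

The only zeros of $1/R$ in $\cS$ are double zeros at $u_\infty+2\pi\Z$. So
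$1/R$ has an analytic square root $\beta$ in $\cS$, with
$\beta\sim(u-u_\infty)/\kappa$ at $u_\infty$. On $\Im u=H$ this root is real
and changes sign once per period. Near $0$ it is $u^{-1/2}$ times an even
function. Therefore
\begin{equation}\label{eq:beta}
\beta^*=\beta,\qquad\beta(u+2\pi)=-\beta(u),\qquad
\beta(-u)=-i\beta(u)\quad(0<u<\pi).
\end{equation}

We also need the moments $\mu_j=\int_\eta s^j\,ds/R_+$. Since
$\oint z^jdz/R=-2\mu_j$, formula \eqref{eq:res} gives
$\Im\mu_j=-\frac\pi2[z^j/R]$, where $1/R=z^{-2}+(a^2-b^2)z^{-4}+\cdots$.
Moreover $ds/R_+=-du/\kappa$ is a real measure on $\eta$, symmetric about the
imaginary axis. Hence
\begin{equation}\label{eq:mu}
\mu_1=-\frac{\pi i}2,\qquad\Im\mu_2=0,\qquad\Im\mu_3=-\frac\pi2(a^2-b^2).
\end{equation}

\subsection{The $y(z)$ function}

By Assumption~\ref{ass}, for real $u$ we have
\begin{equation}\label{eq:w}
w(Z(u))=|1-e^{iu}|^{2m_1}|1+e^{iu}|^{2m_2}e^{f(u)},
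\end{equation}
where $f$ is even, $2\pi$-periodic and analytic near $\R$. Thus, for some fixed
$\delta\in(0,H/2)$, the function $\log w=\log(2\pi h\rho)+2i\theta$ has the
expansion
\[
\log w=w_0+\sum_{j\ge1}w_j(e^{iju}+e^{-iju}),\qquad
w_j=-\frac{m_1+(-1)^jm_2}{j}+O(e^{-2\delta j}).
\]
Let $y_j$ be the solution of $y_j-e^{-2jH}\bar y_j=w_j$, and set
\[
y(u)=\frac i2\Im w_0+\sum_{j\ge1}\big(y_je^{iju}-e^{-2jH}\bar y_je^{-iju}\big),
\qquad \ell=\ln N+\Re w_0 .
\]
Since $y_j=w_j+O(e^{-2jH})$, the function
\begin{equation}\label{eq:yreg}
y-m_1\log(1-e^{iu})-m_2\log(1+e^{iu})
\end{equation}
is analytic and bounded in the strip $\cS'=\{-\delta\le\Im u\le\frac32H\}$.
Comparing coefficients gives
\begin{equation}\label{eq:y}
y^*=-y,\qquad e^{y(u)+y(-u)+\ell}=Nw\quad(0<u<\pi).
\end{equation}

Next we compute $\ell$ and $y_\infty=y(u_\infty)$. We have
$w_0=-\frac\kappa\pi\int_\eta\log w\,ds/R_+$. Applying \eqref{eq:res} to
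$zy/R$ and collapsing the loop onto $\eta$ gives
\[
2\pi i\,y_\infty=-2\Re\int_\eta\frac{s\,(\log w-\Re w_0)}{R_+(s)}\,ds .
\]
By \eqref{eq:mu}, these two formulas become
\begin{equation}\label{eq:const}
\ell=\ln N-\frac{|A|}{K'}(\pi x+L_0),\qquad
y_\infty=it(a^2-b^2)+\frac i\pi L_1 .
\end{equation}

\subsection{Solution of the model problem}

Let $\nu=\ell/(2H)$ and $\gamma=\pi/(4H)$. Then $\nu\asymp\ln N$ and
$e^{2\nu H}\asymp N$. Define
\begin{equation}\label{eq:T}
T(\xi)=\sum_{j\in\Z}(-1)^j\,\frac{e^{-i\nu(\xi+2\pi j)}}{\sinh\gamma(\xi+2\pi j)} .
\end{equation}
This function has simple poles at $2\pi\Z+4iH\Z$. Term by term,
\begin{equation}\label{eq:Tsym}
T(\xi+2\pi)=-T(\xi),\qquad T(\xi+4iH)=-e^{2\ell}T(\xi),\qquad
\overline{T(\xi)}=-T(-\bar\xi).
\end{equation}
Set
\begin{equation}\label{eq:P}
P=\kappa\gamma\,\beta e^{-y}S,\qquad
S(u)=\begin{pmatrix}-e^{-y_\infty-\ell}\,T(u+u_\infty)\\[2pt]
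e^{y_\infty}\,T(u-u_\infty)\end{pmatrix},
\end{equation}
and let $D(u)=(1-e^{iu})^{-m_1-1/2}(1+e^{iu})^{-m_2-1/2}$.

\begin{proposition}\label{prop:model}
The function $P$ solves RHP~\ref{rhp:model}, and $2i[P_1]=\psi_0$. Moreover
$P=DU$, where $U$ is $2\pi$-periodic and analytic in $\cS'$, and
\begin{equation}\label{eq:U}
|U(u)|\le Ce^{\nu(\Im u-H)},\qquad u\in\cS' .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Analyticity.} Both $\beta$ and $S$ change sign under $u\mapsto u+2\pi$,
so $P$ is a function of $z$. The only poles of $S$ in $\cS\cup\cS'$ are those
of $S_2$ at $u_\infty+2\pi\Z$, and the zeros of $\beta$ cancel them. Since
$T(\xi)\sim1/(\gamma\xi)$ at $0$, we get $P(\infty)=e_2$.

\emph{Jumps.} Use \eqref{eq:Tsym}, $\bar u_\infty=u_\infty-2iH$ and
$\bar y_\infty=-y_\infty$. They give
\begin{align*}
S_2^*(u)&=-e^{-y_\infty}T(u_\infty-u)=e^\ell S_1(-u),\\
S_1^*(u)&=e^{y_\infty-\ell}\,T(4iH-u-u_\infty)=-e^\ell S_2(-u).
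\end{align*}
Hence $Q(u)=\kappa\gamma\,\beta(u)e^{y(u)+\ell}S(-u)$. For $0<u<\pi$,
\eqref{eq:y} and \eqref{eq:beta} now yield
\[
Q(\pm u)=Nw\,\frac{\beta(\pm u)}{\beta(\mp u)}\,P(\mp u)=\pm WP(\mp u).
\]

\emph{Endpoints.} As $u\to0$ with $N$ fixed, \eqref{eq:yreg} gives
$Q=O(|u|^{m_1-1/2})$ and $P=O(|u|^{-m_1-1/2})$, while $|z-A|\asymp|u|^2$. The
other endpoint is treated in the same way.

\emph{The function $U$.} Both $\beta\,(1-e^{2iu})^{1/2}$ and \eqref{eq:yreg}
are analytic in $\cS'$, and so is $U=P/D$. Since $\nu$ is real,
\[
|T(\xi)|\le e^{\nu\Im\xi}\sum_j|\sinh\gamma(\xi+2\pi j)|^{-1}.
\]
Together with $\Im u_\infty=H$ and $\ell=2\nu H$, this gives \eqref{eq:U}.

\emph{The wave.} Since $\beta\sim1/z$, we have
$[P_1]=-\kappa\gamma\,e^{-2y_\infty-\ell}\,T(2u_\infty)$. Put
$\xi=2u_\infty=-\pi+2iH$ in \eqref{eq:T} and pair the terms $j=n+1$ and $j=-n$:
\[
e^{-\ell}\,T(2u_\infty)
=2\sum_{n\ge0}\frac{(-1)^n\sin\big((2n+1)\pi\nu\big)}
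{\cosh\big((2n+1)\pi K'/(2K)\big)}
=\frac{2Kkk'}{\pi}\,\sd(2K\nu;k).
\]
The last equality is the Fourier series of $\sd$ \cite[(22.11.5)]{DLMF}.
Finally, $\kappa\gamma=\pi|A|/(2K)$ and $2K\nu=2K'\ell/\pi$, so
\eqref{eq:const} gives $2i[P_1]=\psi_0$.
\end{proof}

By \eqref{eq:w}, the zeros of $w(Z)Z'$ cancel the poles of $D^2$. So
$\omega=w(Z)Z'D^2$ is analytic and bounded for $|\Im u|\le\delta$. With
\eqref{eq:U}, this gives
\begin{equation}\label{eq:size}
|WZ'|\,|P(u)|^2=N|\omega||U|^2\le C,\qquad u\in\R\setminus\pi\Z .
\end{equation}
In particular $\|P_\pm\|_\eta\le C$.

\section{Error estimate}\label{sec:error}

As a function of $z$, the model has not yet been given a value on the cut
$\eta$. We \emph{define}
\[
P=P_++P_-\ \text{ on }\eta,\qquad\text{and}\qquad
\cE=p-P\ \text{ on }\eta\cup\R .
\]
The notation $P(\pm u)$, $0<u<\pi$, still refers to the boundary values
$P_\pm$. Now $Q_+-Q_-=WP$. Collapsing the loop onto $\eta$ shows that the model
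satisfies the same equations \eqref{eq:weak} as the exact solution:
\begin{equation}\label{eq:weakP}
\oint Q\phi\,dz=-\int_\eta WP\phi\,dz .
\end{equation}
For $\phi\in V$ we have $(q-Q)\cdot\phi=O(z^{-2})$. So we may subtract
\eqref{eq:weakP} from \eqref{eq:weak} and move the loop to $\R$, where
$q-Q=\sigma\bar\cE$. The result is
\begin{equation}\label{eq:galerkin}
\cB(\cE,\phi)=0\qquad\text{for all }\phi\in V .
\end{equation}
If $P-e_2$ were in $V$, Lemma~\ref{lem:energy} would give $\cE=0$. The next
lemma shows that it is close to $V$.

\begin{lemma}\label{lem:trial}
There is $v\in e_2+V$ with $\|v-P\|^2\le C/\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1: truncating $D$.} The Taylor coefficients $g_j$ of
$G(\zeta)=(1-\zeta)^{-1/4}$ are positive, decreasing and $O(j^{-3/4})$. Let
$G_n=\sum_{j<n}g_j\zeta^j$. For $|\zeta|\le1$ we have $|G_n|\le Cn^{1/4}$, and
summation by parts gives $|G-G_n|\le2g_n|\zeta|^n/|1-\zeta|$. Together these
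give
\[
|G_n/G-1|\le C\min\big\{1,\ |\zeta|^n(n|1-\zeta|)^{-3/4}\big\}.
\]
Now $D=G(e^{iu})^{4m_1+2}\,G(-e^{iu})^{4m_2+2}$ is a product of
$d=4(m_1+m_2+1)$ factors. Take $n=\lfloor\nu/(2d)\rfloor$, and let $D_n$ be the
same product with $G_n$ in place of $G$. It is a polynomial in $e^{iu}$ of
degree at most $\nu/2$, and the moduli of its coefficients sum to $O(\nu^d)$.
By the last display,
\begin{equation}\label{eq:Dn}
\int_{-\pi}^\pi\Big|\frac{D_n}D-1\Big|^2du\le\frac C\nu,\qquad
\frac{D_n}D-1=O(e^{-c\nu})\ \text{ in }\
\Sigma=\Big\{|\Im u-H|\le\frac1\nu\Big\}.
\end{equation}

\emph{Step 2: symmetrizing.} Expand $F=D_nU=\sum_{j\in\Z}F_je^{-iju}$ in
$\cS'$. Compute $F_j$ on the lines $\Im u=0$ and $\Im u=-\delta$. By
\eqref{eq:U},
\begin{equation}\label{eq:Fj}
|F_j|\le C\nu^de^{-\nu H}\min\{1,\ e^{\delta(j-\nu/2)}\}.
\end{equation}
The series
\[
v_0(u)=\sum_{j\ge1}F_j(e^{iju}+e^{-iju})
\]
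converges for $|\Im u|<\frac32H$. It is even and $2\pi$-periodic, so it is an
analytic function of $z$ near $\C_+\cup\R\cup\{\infty\}$.

For real $u$, the difference $v_0(u)-F(u)-F(-u)$ involves only the $F_j$ with
$j\le0$. By \eqref{eq:Fj} it is $O(N^{-1/2}e^{-c\nu})$. Also
$F(u)-P(u)=(D_n/D-1)P(u)$. So \eqref{eq:size} and \eqref{eq:Dn} give
\begin{equation}\label{eq:v1}
\|v_0-P\|_\eta^2\le C/\nu .
\end{equation}
In $\Sigma$ we have
$v_0-F=\sum_{j\ge1}F_je^{iju}-\sum_{j\le0}F_je^{-iju}=O(\nu^de^{-\nu H})$, and
$P=O(1)$ by \eqref{eq:U}. So \eqref{eq:Dn} gives
\begin{equation}\label{eq:v2}
v_0-P=O(e^{-c\nu})\quad\text{in }\Sigma .
\end{equation}

\emph{Step 3: normalizing.} By \eqref{eq:v2},
$v_0(u_\infty)=e_2+O(e^{-c\nu})$. Choose a constant matrix $X=I+O(e^{-c\nu})$
with $Xv_0(u_\infty)=e_2$, and put $v=Xv_0\in e_2+V$. Since $\|P\|_\eta\le C$
and $P=O(1)$ in $\Sigma$, both \eqref{eq:v1} and \eqref{eq:v2} hold for $v$.
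Finally, $v-P$ vanishes at $u_\infty$, and by Cauchy's estimate its
$u$-derivative is $O(\nu e^{-c\nu})$ on $\Im u=H$. Hence
$|v-P|\le C\nu e^{-c\nu}/(1+|z|)$ for $z\in\R$, and $\|v-P\|_\R^2\le C/\nu$.
\end{proof}

\begin{proposition}\label{prop:error}
We have $\|\cE\|^2\le C/\nu$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:energy} to $f=p-v\in V$. Since $f=\cE+(P-v)$,
\eqref{eq:galerkin} gives
\[
\tfrac12\|f\|^2\le\Re\cB(f,\phi)=\Re\cB(P-v,\phi)\le C\|P-v\|\,\|f\| .
\]
Thus $\|\cE\|\le\|f\|+\|v-P\|\le C\|v-P\|$, and Lemma~\ref{lem:trial} applies.
\end{proof}

\section{Solution to the NLS equation}\label{sec:solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E_j=q_jP_j-Q_jp_j$ for $j=1,2$. From $q=\sigma p^*$ and $Q=\sigma P^*$ we
get $E_1^*=E_2$ and $[E_1]=[P_1]-[p_1]$. By \eqref{eq:res} and
Proposition~\ref{prop:model},
\begin{equation}\label{eq:diff}
\pi(\psi_0-\psi_{SG})=\oint E_1\,dz-\overline{\oint E_2\,dz}.
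\end{equation}
Write
\[
E_j=q_jp_j-2Q_jp_j+Q_jP_j-(q_j-Q_j)(p_j-P_j).
\]
Integrate the first two terms by \eqref{eq:weak} and \eqref{eq:weakP}, with
$\phi=p_j$. For the third, collapse the loop onto $\eta$, across which $Q_jP_j$
jumps by $2WP_{j,+}P_{j,-}$. For the fourth, which is $O(z^{-2})$, move the
loop to $\R$. On $\eta$ we have
$p_j^2-2P_jp_j+2P_{j,+}P_{j,-}=\cE_j^2-P_{j,+}^2-P_{j,-}^2$, so
\[
\oint E_j\,dz=-\int_\eta W\cE_j^2\,dz-\int_\R(\sigma\bar\cE)_j\,\cE_j\,dz
+\int_\eta W\big(P_{j,+}^2+P_{j,-}^2\big)\,dz .
\]
The first two integrals are $O(1/\nu)$ by Proposition~\ref{prop:error}. Since
$w(Z)Z'$ is odd, the last one equals
\[
i\Big(\int_0^\pi-\int_{-\pi}^0\Big)e^{-2i\nu u}\,Y_j(u)\,du,\qquad
Y_j=N\omega\,U_j^2\,e^{2i\nu u}.
\]
By \eqref{eq:U}, $Y_j$ is analytic and $O(1)$ for $|\Im u|\le\delta$. So
$Y_j'=O(1)$ on $\R$, and one integration by parts shows that this integral is
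also $O(1/\nu)$. As $\nu\asymp\ln N$, the theorem follows from \eqref{eq:diff}.
\end{proof}

\appendix
\section{Technical results}

\subsection{Solvability of RHP~\ref{rhp:gas}}\label{app:exist}

The jumps have determinant one, so Liouville's theorem gives $\det\tilde A=1$
and uniqueness. For existence, consider the system
\[
q(z)=e_1+\frac1{2\pi i}\int_{\eta_1}\frac{W(s)p(s)}{s-z}\,ds,\qquad
p=-\sigma q^* .
\]
It is an equation for $p$ in the real Banach space $C(\eta_1;\C^2)$. Its
operator is the identity plus a compact one, because $\eta_1$ and $\bar\eta_1$
are disjoint. A solution of the homogeneous equation lies in $V$ and satisfies
\eqref{eq:weak}, so $\|p\|_\R^2=\cB(p,\sigma p)=0$ and $p=0$. By the Fredholm
alternative, the system is solvable. Take $\tilde A=(q-rp,\ p)$ inside
$\Gamma_1$, $\tilde A=(q,\ p+r^*q)$ inside $\Gamma_2$, and $\tilde A=(q,\ p)$
elsewhere. This also shows that $\psi_{SG}$ does not depend on $\Gamma_1$. The
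same argument, with a sum in place of the integral, applies to $r_N$.

\subsection{Proof of Corollary~\ref{cor:N}}

Let $q^N,p^N$ be the columns of the solution with $r_N$ in place of $r$. On
$\R$ we have $|p|^2=\det\tilde A=1$. So $|p|\le1$ in $\C_+$ by the maximum
principle, and likewise $|p^N|\le1$. Use \eqref{eq:diff} with $p^N,q^N,\psi_N$
in place of $P,Q,\psi_0$. The first equality in \eqref{eq:weak} gives
$\oint E_j\,dz=\oint(r-r_N)p_jp_j^N\,dz$. Hence
\[
\pi|\psi_N-\psi_{SG}|\le\oint|r-r_N|\,|dz| .
\]
Define $\lambda(\tau)\in\eta_1$ by
$\int_{-a}^{\Re\lambda(\tau)}\rho(s+ib)\,ds=\tau$, and let $\Phi(\tau)$ be the
value of $h(\lambda)e^{2i\theta(\lambda)}/(z-\lambda)$ at
$\lambda=\lambda(\tau)$. Then
\[
r_N-r=\sum_{j=1}^N\Big(\Phi\big(\tfrac{2j-1}{2N}\big)
-N\int_{(j-1)/N}^{j/N}\Phi\,d\tau\Big).
\]
Each term is at most $N^{-2}\sup|\Phi''|$ in modulus, the supremum being taken
over its cell. If $m=0$, then $\Phi''$ is bounded and the sum is $O(1/N)$.

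If $m\ge1$, put $\alpha=1/(m+1)\le\frac12$. Near $0$ and $1$, $\Phi$ is an
analytic function of $\tau^{1/(m_2+1)}$ and of $(1-\tau)^{1/(m_1+1)}$,
respectively. So the two end terms are $O(N^{-\alpha})$, and
$|\Phi''|\le C\min(\tau,1-\tau)^{\alpha-2}$. The other terms therefore sum to
$O(N^{-\alpha}\sum_jj^{\alpha-2})=O(N^{-\alpha})$. \qed

\subsection{Two examples}\label{app:ex}

In both examples $\rho=1/(2a)$.

First take $h=1$ and $t=0$. Then $\overline{r(-\bar z)}=-r(z)$. Choose
$\Gamma_1$ symmetric about the imaginary axis, and let
$\sigma_3=\operatorname{diag}(1,-1)$. Uniqueness gives
$\tilde A(z)=\sigma_3\overline{\tilde A(-\bar z)}\sigma_3$, so
$[\tilde A_{12}]$ is real. Thus $\psi_{SG}(x,0;N)$ is purely imaginary for all
$x$ and $N$. This agrees with \eqref{eq:psi0}, since $L_1=0$ here by
\eqref{eq:mu}. It is incompatible with a term $(K'/K)\ln N$ in the phase.

Next take $h(z)=z-z_0$ with $z_0\in\Omega$. Cut $\Omega$ from $z_0$ to
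$-\bar A$. The integrals of $\log(2\pi h\rho)/R$ over $\eta$ and over $\eta_1$
then differ by $\pm2\pi i\int_{z_0}^{-\bar A}ds/R$. So replacing $\eta$ by
$\eta_1$ in $L_0$ shifts the argument of $\sd$ by $\pm2K\Im u(z_0)/H$. Since
$0<\Im u(z_0)<H$, this is not a period of $|\sd|$. Hence the formula with
integrals over the segment fails for this $h$, although $h$ satisfies the
hypotheses listed in \cite{GMM}.

\end{document}
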